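\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
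\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}

\title[Springer's theorem over non-archimedean surfaces]
{A Springer theorem for hermitian forms over function fields of non-archimedean surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be the function field of a surface over a $p$-adic field or over $\mathbb C((t_1))\cdots((t_n))$. We prove that a hermitian form over a division algebra with involution over $F$ is isotropic if its variety of isotropic lines has a zero-cycle of degree one and a point over every completion. There is no restriction on the rank, the index or the type of the involution. We deduce that, over every field of transcendence degree at most two over $\mathbb C((t_1))\cdots((t_n))$, anisotropic involutions on algebras of $2$-power index remain anisotropic over all extensions of odd degree, Galois or not. Karpenko's conjecture on generic splitting follows for these fields. The main tool is a descent theorem for spaces of sections over a curve, in which the zero-cycle selects compatible $R$-equivalence classes. These classes are then patched over the Berkovich line.
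\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Artin and Springer, an extension of odd degree cannot make an anisotropic quadratic form isotropic. The corresponding question for involutions of the first kind is open. Bayer-Fluckiger and Lenstra \cite{BL} answered it with hyperbolicity in place of isotropy, and Parimala, Sridharan and Suresh \cite{PSS} answered it for algebras of index $2$. The latter paper also gives a counterexample for a unitary involution on an algebra of odd index. Karpenko \cite{Kar} proved that the question for orthogonal involutions is equivalent to the conjecture that anisotropy is preserved by the function field of the Severi--Brauer variety. See \cite{BQM} for a survey and for algebras of small degree. Recently Nokhodkar \cite{Nok} settled the case of Galois extensions, by reduction to cyclic extensions of prime degree.

For arbitrary odd-degree extensions and arbitrary index, one can try to reduce the question to residue fields. This works over henselian fields, by the residue forms of Larmour \cite{Lar}. It also works over function fields of curves over complete fields, where isotropy satisfies a local--global principle \cite{HHK,Wu,Meh,GP}. Patching gives no such principle in dimension two, and the local--global principle for quadratic forms fails already over complex surfaces \cite{AS}.

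In this work we treat function fields of surfaces over complete discretely valued fields. Let $X$ be the variety of isotropic lines of a hermitian form over such a field. Our main result states that, under a finiteness condition on $u$-invariants, \emph{$X$ has a rational point if it has local points and a zero-cycle of degree one} (Theorem~\ref{main}). The condition holds over $p$-adic fields and over $\mathbb C((t_1))\cdots((t_n))$. The zero-cycle alone would not suffice, by an example of Parimala \cite{Par}. It follows that Springer's theorem in transcendence degree at most two ascends from the residue field to the complete field (Theorem~\ref{ascent}). In particular, \emph{Springer's theorem for all involutions on algebras of $2$-power index, and Karpenko's conjecture, hold over every field of transcendence degree at most two over $\mathbb C((t_1))\cdots((t_n))$} (Corollary~\ref{final}). Both the index and the cohomological dimension are unbounded in this class of fields. We do not settle the question over arbitrary fields. For $p$-adic surfaces we prove the local--global theorem, but for $p$ odd we only reduce Springer's theorem to surfaces over finite fields.

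To prove the main result, we view the surface as a curve $C$ over $K=k(t)$, and we view isotropic lines as sections of a fibration over $C$. Once one isotropic line is available, it provides coordinates, and the sections can be described by their poles. They form a fibration with rational fibres over a space of zero-cycles (Section~\ref{sec:charts}). A zero-cycle of degree one on $X$ prescribes the rational equivalence class of the poles in a way that does not depend on the coordinates (Section~\ref{sec:cycles}). The corresponding space of sections therefore descends to a rationally connected $K$-variety, with compatible $R$-equivalence classes over the local fields (Theorem~\ref{descent}). This is exactly what is needed to patch its local points (Proposition~\ref{patch}).

Several ideas come from earlier work. Patching over Berkovich curves is due to Mehmeti \cite{Meh}, following Harbater, Hartmann and Krashen \cite{HHK}. Its relation to $R$-equivalence appears, for linear algebraic groups, in \cite{CHHKPS,GP}. The passage from a surface to rationally connected spaces of sections, obtained by attaching lines, is the strategy of de Jong, He and Starr \cite{dJHS} over algebraically closed fields. Koll\'ar and Tian \cite{KT} relate deformations of curves to algebraic equivalence of one-cycles; we need a version for rational equivalence in our special situation.

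\section{Preliminaries and conventions}\label{sec:prelim}

All fields have characteristic different from $2$. Let $D$ be a division algebra of degree $d$ with centre $\widetilde F$, let $\tau$ be an involution on $D$, and let $F\subseteq\widetilde F$ be the subfield fixed by $\tau$. Let $(V,h)$ be a nonsingular hermitian space of rank $r\ge2$ over $(D,\tau)$. We call $h$ orthogonal, symplectic or unitary according to the type of $\tau$. Every anisotropic involution is adjoint to a hermitian form over a division algebra with a suitable involution, so skew-hermitian forms need no separate treatment.

We write $X=X(h)$ for the $F$-variety of totally isotropic submodules of $V$ of reduced dimension $d$. It is a projective homogeneous variety, and $X(F)\neq\emptyset$ if and only if $h$ is isotropic. Over any field where $X$ has a point, it is rational, since it contains a big cell.

\begin{problem}\label{problem}
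Suppose that $d$ is a power of $2$ and that $h$ is anisotropic. Is $h_L$ anisotropic for every extension $L/F$ of odd degree?
\end{problem}

The condition on $d$ is automatic for involutions of the first kind. We call $F$ a \emph{Springer field} if the answer is affirmative for all $(D,\tau,h)$ over $F$. The following cases are known.

\begin{lemma}\label{known}
Suppose that $r=2$, or that $\tau$ is of the first kind and $d\le2$. If $X$ has a point over an extension of odd degree, then $X(F)\ne\emptyset$.
\end{lemma}

\begin{proof}
For $r=2$ the form becomes hyperbolic, and \cite[Prop.~1.2]{BL} applies. The other cases follow from Springer's theorem, applied to the trace form when $\tau$ is symplectic, and from \cite{PSS}.
\end{proof}

\begin{lemma}\label{C2}
Every field of transcendence degree at most $2$ over an algebraically closed field is a Springer field.
\end{lemma}

\begin{proof}
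Over such a field, $s$ quadratic forms in more than $4s$ variables have a common nontrivial zero \cite{Lang}. By Lemma~\ref{known} we may assume that $r\geq3$, and that $d\ge4$ if $\tau$ is of the first kind. For the first kind, $h(v,v)=0$ is a system of at most $d(d+1)/2$ quadratic equations in at least $3d^2$ variables. For the second kind there are $d^2$ equations in at least $6d^2$ variables. In both cases $h$ is isotropic.
\end{proof}

\begin{lemma}\label{hensel}
Let $(F,v)$ be a henselian field whose residue field $\overline F$ has characteristic different from $2$. If every finite extension of $\overline F$ is a Springer field, then so is $F$.
\end{lemma}

\begin{proof}
Let $h=\langle a_1,\dots,a_r\rangle$ be anisotropic, and extend $v$ to $D$, with value group $\Gamma_D$. We may assume that $v(a_i)=v(a_j)$ whenever these values are congruent modulo $2\Gamma_D$. For each value that occurs, choose an entry $a$ with this value. The residues of the elements $a^{-1}a_i$ with $v(a_i)=v(a)$ define a hermitian form over $\overline D$, for the involution induced by $x\mapsto a^{-1}\tau(x)a$. By \cite{Lar}, $h$ is anisotropic if and only if all these residue forms are anisotropic.

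Let $L/F$ have odd degree. Since $[D:F]$ is a power of $2$, the algebra $D$ is defectless over $F$. By \cite[Thm.~1]{Mor}, $D_L$ has residue algebra $\overline D\otimes_{\overline F}\overline L$ and value group $\Gamma_D+\Gamma_L$. The index of $\Gamma_D$ in this group is odd, so values that are distinct modulo $2$ remain so. Hence the residue forms of $h_L$ are obtained from those of $h$ by tensoring with $\overline L$. The fixed subfields of the centre of $\overline D$ have $2$-power degree over $\overline F$, so this is a field extension of odd degree. The residue forms therefore remain anisotropic.
\end{proof}

We next recall some facts on $R$-equivalence over a field $K$ of characteristic $0$. Rational connectedness is always meant geometrically. An \emph{arc} on a variety is a $K[[\eps]]$-point. An arc, or a $K((\eps))$-point, is \emph{generic} if its image is Zariski dense. A generic arc passes through every smooth rational point. The field $K$ is \emph{large} if the rational points are dense on every integral $K$-variety with a smooth rational point. Algebraically closed fields and nontrivially valued henselian fields are large.

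\begin{itemize}
\item[(R1)] Let $f:T\dashrightarrow T'$ be a rational map, with $T$ smooth and $T'$ projective. For $t\in T(K)$, take an arc through $t$ that meets the domain of $f$, apply $f$, and specialize. The resulting class in $T'(K)/R$ depends only on the $R$-equivalence class of $t$. Thus $T'(K)/R$ is a birational invariant of smooth projective varieties, and it is a point if $T'$ is rational \cite{CTS,KS}.
\item[(R2)] If $T$ is projective, then specialization $T(K((\eps)))\to T(K)$ preserves $R$-equivalence \cite{Kol,Mad}.
\item[(R3)] If $K$ is large and $T$ is smooth, projective and rationally connected, then any two $R$-equivalent points are $\gamma(0)$ and $\gamma(\infty)$ for a very free curve $\gamma:\mathbb P^1_K\to T$ \cite[Thm.~23]{Kol}.
\end{itemize}

\section{Patching on rationally connected varieties}\label{sec:patch}

In this section, $k$ is a field of characteristic $0$ that is complete for a nontrivial non-archimedean absolute value with countable value group. For an extension $F/k$, let $\cV(F/k)$ be the set of rank one valuations of $F$ whose restriction to $k$ is either trivial or the given valuation. We write $F_v$ for the completion.

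Put $K=k(t)$, and let $P$ be the Berkovich projective line over $k$. We use the following standard facts \cite{Ber90,Ber93,Meh}. For $x\in P$, the field $\cM_x$ of germs of meromorphic functions at $x$ is henselian. The valuation is the order of vanishing if $x$ is a closed point of the scheme $\mathbb P^1_k$, and is given by $x$ otherwise. The field $K$ is dense in $\cM_x$. Hence the algebraic closure $K_x$ of $K$ in $\cM_x$ is henselian, and it is existentially closed in its completion $\widehat K_x$.

The space $P$ is a compact tree, and each point of type $3$ cuts it into two components. A finite set of such \emph{cut points} divides $P$ into finitely many closed connected \emph{patches}. Every point has a basis of neighbourhoods bounded by finitely many points of type $3$. Therefore every open cover of $P$ is refined by a division into patches. For a cut point $x$ there is an irreducible $p_x\in k[t]$ such that the affinoids
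\[
A_x=\{a\le|p_x|\le b\},\qquad a<|p_x(x)|<b,
\]
form a basis of neighbourhoods of $x$. For a patch $U$, let $\cM(U)$ be the field of meromorphic functions on neighbourhoods of $U$.

\begin{proposition}\label{patch}
Let $Y$ be a smooth projective rationally connected $K$-variety. Let $(U_i)$ be a division of $P$ into patches, and let $y_i\in Y(\cM(U_i))$. Suppose that $y_i$ and $y_j$ are $R$-equivalent over $\cM_x$ whenever $U_i$ and $U_j$ meet at a cut point $x$. Then $Y(K)\ne\emptyset$.
\end{proposition}

\begin{proof}
We use the following consequence of Hensel's lemma. If $g(u)$ is an algebraic power series over the fraction field of an integral affinoid algebra $\mathcal A$, then there is $0\ne\delta\in\mathcal A$ such that $g(\delta u)-g(0)$ has coefficients in $\mathcal A$ and converges on the unit ball.

Let $n=\dim Y$. Choose \'etale coordinates centred at $y_i$, and let $\varphi_i(u)$ be the inverse power series. After rescaling the coordinates, $\varphi_i$ converges on the unit ball over an affinoid neighbourhood of $U_i$.

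Let $x\in U_i\cap U_j$ be a cut point, where $U_i$ is the side on which $|p_x|$ is smaller. By (R3), there is a very free curve $\gamma$ over $\cM_x$ with $\gamma(0)=y_i$ and $\gamma(\infty)=y_j$. Evaluation at $0$ and $\infty$ is smooth at $\gamma$. Hence there is a family of curves $\gamma_{v}$, given by algebraic power series in $v=(v_{xi},v_{xj})$, with $\gamma_v(0)=\varphi_i(v_{xi})$ and $\gamma_v(\infty)=\varphi_j(v_{xj})$. Expanding at $T=0$ and at $T=\infty$ gives
\[
\gamma_v(T)=\varphi_i\bigl(v_{xi}+TG_{xi}(v,T)\bigr),\qquad
\gamma_v(T)=\varphi_j\bigl(v_{xj}+T^{-1}G_{xj}(v,T^{-1})\bigr),
\]
with algebraic power series $G_{xi},G_{xj}$ over $\cM_x$. A nonzero element of $\cM_x$ is a unit on a small enough $A_x$. We can therefore fix pairwise disjoint $A_x$ over which all these series converge on some ball.

Let $U_i^-$ be the affinoid obtained from $U_i$ by removing the sets $\{a<|p_x|<b\}$, and put $S_{xi}=A_x\cap U_i^-$. Take $T_x=c\,p_x^N$, with $c\in k$ and $N$ large, and put $T_{xi}=T_x$ and $T_{xj}=T_x^{-1}$. We can make $T_{xi}$ as small as we wish on $S_{xi}$, and simultaneously $T_{xj}$ on $S_{xj}$. Consider the equations
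\begin{equation}\label{cousin}
u_i-v_{xi}=T_{xi}\,G_{xi}(v,T_{xi})\quad\text{on }S_{xi},
\end{equation}
one for each cut point $x$ and each patch $U_i$ containing it. The unknowns are $u_i\in\cO(U_i^-)^n$ and $v_{xi}\in\cO(A_x)^n$.

Apply Tate's acyclicity theorem to the affinoid formed by $U_i^-$ and the adjacent $A_x$. It shows that the left-hand side of \eqref{cousin} is a surjective linear map of Banach spaces. This map does not depend on $N$, and by the open mapping theorem it admits preimages with a uniform bound. On a fixed small ball, the norm and the Lipschitz constant of the right-hand side are as small as we wish. Successive approximation therefore gives a small solution of \eqref{cousin}.

The meromorphic points $\varphi_i(u_i)$ over $U_i^-$ and $\gamma_v(T_x)$ over $A_x$ now agree on the $S_{xi}$. Their coordinates glue to meromorphic functions on $P$, and such functions are rational.
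\end{proof}

As a first application we recover the local--global principle for curves \cite{Meh} in the form that we need.

\begin{corollary}\label{curves}
Let $F$ be a finite extension of $k(t)$. If $X(F_v)\neq\emptyset$ for all $v\in\cV(F/k)$, then $X(F)\ne\emptyset$.
\end{corollary}

\begin{proof}
The Weil restriction $Y=R_{F/K}X$ has a point over each $\widehat K_x$, hence over $K_x$, hence over a neighbourhood of $x$. It is rational over each $\cM_x$, so the compatibility in Proposition~\ref{patch} is automatic.
\end{proof}

\section{Charts and polar configurations}\label{sec:charts}

In Sections~\ref{sec:charts}--\ref{sec:descent} we work in the following setting. The field $K$ has characteristic $0$, and there is an integer $u_0$ such that every field of transcendence degree at most $1$ over $K$ has $u$-invariant at most $u_0$. We let $F=K(C)$, where $C$ is a smooth projective geometrically connected curve, and we let $\widetilde C$ be the normalization of $C$ in $\widetilde F$. Put $m=(r-2)d$. We assume that $r\ge3$, that $m\ge3$ if $h$ is orthogonal, and that $X(F_c)\ne\emptyset$ for all closed points $c\in C$. The letter $K'$ denotes an algebraic extension of $K$. A \emph{section} over an extension $\Omega$ of $K$ is a point of $X(\Omega(C))$.

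Choose a nonempty finite set $\Sigma\subset C$ such that, over $C^\circ=C\setminus\Sigma$, the cover $\widetilde C$ is \'etale and $h$ extends to a unimodular form over an Azumaya algebra with involution. Then $X$ extends to a smooth projective scheme $\cX^\circ$ over $C^\circ$.

\subsection*{Conditions at the bad points}
For $c\in\Sigma$, fix opposite points $s_c,s_c'\in X(F_c)$, that is, points spanning a hyperbolic plane. The Lie algebra of the isometry group over $F_c$ is $\mathfrak u\oplus\mathfrak p$. Here $\mathfrak p$ is the stabilizer of $s_c$, and $\mathfrak u$ is the nilradical of the stabilizer of $s'_c$. Let $\pi$ be a uniformizer. Fix a lattice $\mathfrak g_c=\mathfrak u_c\oplus\mathfrak p_c$ that is so small that $\exp$ converges on it and $[\mathfrak g_c,\mathfrak g_c]\subseteq\pi\mathfrak g_c$. We use the same notation after any extension of the complete field $F_c$.

Let $\cX\to C$ be a model extending $\cX^\circ$, with $\cX$ smooth and projective over $K$. Let $p_c$ be the reduction of $s_c$; the morphism $\cX\to C$ is smooth at $p_c$. After blowing up $p_c$ repeatedly, we may assume that every point reducing to $p_c$ lies in $\exp(\mathfrak g_c)s_c$. Fix $\mu\geq0$ such that all points of $\exp(\pi^\mu\mathfrak g_c)s_c$ reduce to $p_c$. These are inclusions between balls, so they hold over all extensions of $F_c$.

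\begin{definition}
A section is \emph{normalized} if it lies in $\exp(\pi^\mu\mathfrak g_c)s_c$ at all points above $\Sigma$. A \emph{chart} over $K'$ is a section over $K'$ that lies in $\exp(\mathfrak g_c)s'_c$ at all points above $\Sigma$.
\end{definition}

If $X(K'(C))\neq\emptyset$, then charts over $K'$ exist by weak approximation. Let $\sigma$ be a chart, and write $\sigma=js'_c$ with $j\in\exp\mathfrak g_c$. Since $\Ad(j)\equiv1\pmod\pi$, we have $\mathfrak g_c=\Ad(j)\mathfrak u_c\oplus\mathfrak p_c$. By successive approximation, every point of $\exp(\mathfrak g_c)s_c$ is opposite to $\sigma$, and
\begin{equation}\label{level}
\exp(\pi^\mu\mathfrak g_c)s_c=\exp(\Lambda_c)s_c,\qquad\Lambda_c=\pi^\mu\Ad(j)\mathfrak u_c .
\end{equation}

\subsection*{Coordinates and poles}
Over the affine curve $C^\circ_{K'}$, the hermitian module decomposes as $(\sigma\oplus U)\perp E$, where $U$ is totally isotropic and dual to $\sigma$. The points opposite to $\sigma$ form the \emph{big cell}. They are the graphs of the maps
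\begin{equation}\label{graph}
M=\begin{pmatrix}w\\z\end{pmatrix}:U\to E\oplus\sigma,\qquad z+z^*+w^*w=0 .
\end{equation}
Put $s=z+\frac12w^*w$ and $[w,w']=w^*w'-w'^*w$. The coordinates $(w,s)$ identify the big cell with the vector bundle $\cW\oplus\cS$, where $\cW=\Hom_D(U,E)$ and $\cS=\{s:s^*=-s\}$. The unipotent radical of the stabilizer of $\sigma$ is the same bundle. It acts by
\[
(w',s')\cdot(w,s)=\bigl(w+w',\,s+s'+\tfrac12[w,w']\bigr).
\]
Extend $\cW$ and $\cS$ to $C_{K'}$ by the image of $\Lambda_c$ in $\cW$ and by $\Lambda_c\cap\cS$, respectively. Then $[\cW,\cW]\subseteq\cS$. By \eqref{level}, a section is normalized if and only if the following holds at each point above $\Sigma$: $w$ has a prescribed principal part, and the principal part of $s$ is a prescribed affine function of $w$.

The complement $\Delta_\sigma\subset\cX^\circ$ of the big cell is defined by the determinant of the pairing with $\sigma$. Its closure in $\cX$ contains no $p_c$. A section has a \emph{simple pole} at a geometric point $x\in C^\circ$ if it meets $\Delta_\sigma$ there with multiplicity one.

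\'Etale locally we can split the algebra, make the form on $E$ constant, and regard $M$ as an $(m+d)\times d$ matrix. In the unitary case there are two such matrices, one for each sheet of $\widetilde C$, and $*$ exchanges the sheets. A pole is simple exactly when the lattice of vectors with integral image under $M$ has colength one. This means that $M$ has a pole of order one, on a single sheet, with residue of rank one:
\begin{equation}\label{residue}
\Res_xM=\begin{pmatrix}e\\f\end{pmatrix}\otimes\lambda,\qquad\lambda\in U_x^\vee .
\end{equation}
Let $\pi$ be a uniformizer at $x$, and write $w=a/\pi+b$, with $a=e\otimes\lambda$ and $b$ regular. The term in $\pi^{-2}$ of \eqref{graph} is $a^*a=0$. This says that $e$ is isotropic in the orthogonal case, and it is automatic otherwise. The term in $\pi^{-1}$ says that $(f+b(x)^*e)\otimes\lambda$ lies in $\cS_x$. This matrix has rank at most one and is supported on one sheet. Hence it is a multiple of $\lambda\otimes\lambda$ in the symplectic case, and it is zero otherwise. In particular, $e\ne0$ in the orthogonal case.

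The \emph{label} of the pole consists of the point $x$, the sheet and the hyperplane $\ker\lambda$. In the orthogonal case it also includes the isotropic line spanned by $e$. Labels form a smooth projective scheme $\cL_\sigma\to\widetilde C^\circ_{K'}$. Its geometric fibres are $\mathbb P^{d-1}$, multiplied in the orthogonal case by a quadric of dimension $m-2\ge1$.

For a label $\ell$, let $\cW_\ell\subseteq\cW_x$ be the space of all $e\otimes\lambda$ compatible with $\ell$. Let $\cS_\ell$ be the line spanned by $\lambda\otimes\lambda$ in the symplectic case, and let $\cS_\ell=0$ otherwise. The computation above shows that $(w,s)$ is either regular at $x$ or has a simple pole with label $\ell$ if and only if $w$ and $s$ have poles of order at most one and
\begin{equation}\label{local}
a\in\cW_\ell,\qquad \Res_xs\equiv\tfrac12[a,b(x)]\pmod{\cS_\ell}.
\end{equation}

\subsection*{Sections with prescribed poles}
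A \emph{configuration} is a finite \'etale subscheme $\xi\subset\cL_\sigma$ that maps isomorphically onto its image in $C^\circ$. Let $\cW(\xi)\supseteq\cW$ and $\cS(\xi)\supseteq\cS$ be the bundles obtained by allowing simple poles with residues in $\cW_\ell$ and $\cS_\ell$, for $\ell\in\xi$. Let $W_\xi$ be the space of normalized sections that satisfy \eqref{local} at the points of $\xi$ and are regular elsewhere on $C^\circ$.

Suppose that $H^1(\cW(\xi))=0$. The possible $w$ then form an affine space under $H^0(\cW(\xi))$. For a given $w$, all principal parts of $s$ modulo $\cS(\xi)$ are prescribed. Thus $s$ exists if and only if a class in $H^1(\cS(\xi))$ vanishes, and $s$ is then unique up to $H^0(\cS(\xi))$. This class is a polynomial of degree at most $2$ in $w$.

In the orthogonal and unitary cases, $W_\xi$ is therefore defined in an affine space by $\rho=\dim H^1(\cS)$ equations. The equation attached to $\eta\in H^1(\cS)^\vee=H^0(\cS^\vee\otimes\omega_C)$ has quadratic part
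\[
Q_\eta(w)=\tfrac12\sum_{x}\Res_x\bigl(\pi^{-1}\eta[a,b(x)]\bigr),
\]
where the sum is over the points under $\xi$. Note that $\rho$ does not depend on $\xi$. Fix an integer
\[
R>2\rho^2+2\rho+\rho(\rho+1)u_0 .
\]

\begin{definition}
A configuration $\xi$ is \emph{good} if $H^1(\cW(\xi))=0$ and the following holds: in the symplectic case $H^1(\cS(\xi))=0$, and in the other cases $Q_\eta$ has rank at least $R$ for every geometric $\eta\neq0$.
\end{definition}

\begin{lemma}\label{good}
Goodness is an open condition, and a configuration containing a good one is good. Over $\overline K$ there are good configurations avoiding any given finite subset of $C$.
\end{lemma}

\begin{proof}
The first two assertions follow from semicontinuity and from restriction of the $Q_\eta$ to a subspace. The spaces $\cW_\ell$ span the fibres of $\cW$. By Serre duality, a general label on a suitable sheet therefore lowers a nonzero $h^1$. The same holds for any twist of $\cW$, and for $\cS$ in the symplectic case.

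It remains to obtain the rank condition. Fix $\eta\ne0$. Brackets span the fibres of $\cS$ over $C^\circ$. We can thus choose labels $\ell_1,\dots,\ell_R$ over distinct general points $x_j$, and vectors $a_j\in\cW_{\ell_j}$ and $b_j\in\cW_{x_j}$, with $\eta[a_j,b_j]\neq0$. Enlarge these labels to a configuration $\xi'$ such that $\cW(\xi')$ has sections $w'_j$ with residue $a_j$ at $x_j$ and with no pole at the other $x_i$. Then choose a disjoint configuration $\xi''$ such that $\cW(\xi'')$ has sections $w_i$ with value $b_i$ at $x_i$ and value $0$ at the other points under $\xi'$. Both choices are possible by the first paragraph.

By the residue theorem for $\eta[w'_j,w_i]$, the polar form of $Q_\eta$ at $(w_i,w_j')$ is the sum of the residues of $\eta[w'_j,w_i]$ at the points under $\xi'$. These values form an invertible diagonal matrix. Hence $Q_\eta$ has rank at least $R$ for $\xi'\cup\xi''$. The same then holds on a neighbourhood of $\eta$ in $\mathbb P(H^1(\cS)^\vee)$. By noetherian induction, a finite disjoint union of such configurations works for all $\eta$.
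\end{proof}

\begin{lemma}\label{rational}
Let $\xi$ be a good configuration over a field of $u$-invariant at most $2u_0$. Then $W_\xi$ is geometrically integral and rational, of dimension $\chi(\cW(\xi))+\chi(\cS(\xi))$.
\end{lemma}

\begin{proof}
In the symplectic case, and when $\rho=0$, it is an affine space. Otherwise, homogenize the equations to $\rho$ quadrics in $\mathbb P^n$. Their differentials are dependent only on the union of the vertices of their nonzero linear combinations. This union has dimension at most $n-R+\rho-1\le n-\rho-2$. The quadrics thus define a complete intersection that is regular in codimension one. It is normal and connected, hence geometrically integral. By the same count, it is not contained in the hyperplane at infinity.

Let $B_1,\dots,B_\rho$ be the polar forms of the quadratic parts. We choose inductively vectors $v_1,\dots,v_\rho$ spanning a subspace that is totally isotropic for all $B_j$, in such a way that the linear forms $B_j(v_i,\cdot)$ are independent. At each step, the vectors that violate independence form a closed cone of codimension at least $R-\rho^2-\rho$. The common orthogonal of the previous vectors therefore contains a rational subspace of dimension $R-2\rho^2-\rho$ that meets this cone only in $0$. This dimension exceeds $\rho(\rho+1)u_0$. By \cite{Lee84}, $\rho$ quadratic forms in more than $\rho(\rho+1)u/2$ variables over a field of $u$-invariant $u$ have a common nontrivial zero. This gives the next vector.

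On a coset $p+\langle v_1,\dots,v_\rho\rangle$ the equations are linear. Their matrix is $(B_j(v_i,p))$ plus a constant matrix, so it is invertible for general $p$. Projection along the $v_i$ is thus a birational map from $W_\xi$ to an affine space.
\end{proof}

The bound $2u_0$ holds for the fields $K'$, $K'(T)$ and $K'((\eps))$, and for algebraically closed fields. We also note that a smooth point of $W_\xi$, with $\xi$ good, is a smooth point of $W_{\xi'}$ for every $\xi'\supseteq\xi$. Indeed, the equations for $\xi'$ restrict to those for $\xi$.

\section{One-cycles and zero-cycles}\label{sec:cycles}

Let $\sigma$ be a chart over $K'$, and let $\overline\cL_\sigma\to\widetilde C$ be a smooth projective compactification of $\cL_\sigma$. Choose a resolution $\widetilde\Delta$ of the closure of $\Delta_\sigma$ on which the label is a morphism to $\overline\cL_\sigma$. We take it to be an isomorphism where $\Delta_\sigma$ is smooth and the label is regular. Pull-back to $\widetilde\Delta$, followed by push-forward, defines
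\[
\pol_\sigma:\CH_1(\cX_{K'})\longrightarrow\CH_0(\overline\cL_\sigma).
\]
It sends a normalized section with simple poles to the sum of their labels.

The algebra $D$ is split at the generic points of $\cL_\sigma$. A general point of $\Delta_\sigma$ with a given label is determined by a graph over $\ker\lambda$, the graph on the other sheet if there is one, and one further vector up to scalars. These data range successively over affine spaces and an open subset of a split projective space. The generic fibres of $\widetilde\Delta\to\overline\cL_\sigma$ are therefore rational, so $\CH_0(\widetilde\Delta)\simeq\CH_0(\overline\cL_\sigma)$. Over an algebraically closed field, Tsen's theorem shows similarly that
\begin{equation}\label{pic}
\CH_0(\overline\cL_\sigma)\simeq\Pic(\widetilde C).
\end{equation}

A one-cycle on $\cX$ is \emph{admissible} if it meets the fibres over $\Sigma$ only at the points $p_c$. Its \emph{degree} is its degree over $C$. Normalized sections and curves in fibres over $C^\circ$ are admissible. The next lemma uses a decomposition of the diagonal, as in \cite{BS}.

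\begin{lemma}\label{inject}
Over any extension of $K'$, an admissible one-cycle $\gamma$ of degree $0$ with $\pol_\sigma(\gamma)=0$ is rationally equivalent to $0$.
\end{lemma}

\begin{proof}
Let $O$ be the big cell, and let $g:\cX\to\cX$ be the projection to $C$ followed by the section $U$. The homotopy $(w,s)\mapsto(Tw,Ts)$ shows that the diagonal and the graph of $g$ are rationally equivalent on $O\times\cX$. Their difference is thus equivalent to a cycle supported on $(\cX\setminus O)\times\cX$.

Let $S$ be the first projection of a component of this cycle. The action of the component on $\CH_1(\cX)$ factors through pull-back to a resolution of $S$. It vanishes unless $S$ is a divisor. If $S$ is a component of the closure of $\Delta_\sigma$, the pull-back of $\gamma$ vanishes by hypothesis. If $S$ lies over $c\in\Sigma$, the pull-back is $0$ or $\deg(\gamma)[p_c]$, so it again vanishes. Hence $\gamma=g_*\gamma=\deg(\gamma)[U]=0$.
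\end{proof}

Let $\Theta$ be a normalized section. A \emph{tooth} of $\Theta$ at a point $x\in C^\circ$ consists of a sheet over $x$ and a hyperplane of $\Theta(x)$. In the orthogonal case it also includes an isotropic line of $\Theta(x)^\perp/\Theta(x)$. A \emph{comb} $(\Theta,\alpha)$ over $K'$ is a normalized section over $K'$ with a finite Galois-stable set $\alpha$ of teeth at distinct geometric points.

To a tooth we attach the line in the fibre of $\cX^\circ$ formed by the subspaces between the hyperplane and $\Theta(x)+\langle v\rangle$. Here $v\in\Theta(x)^\perp\setminus\Theta(x)$ is defined over the residue field, and it spans the given isotropic line in the orthogonal case. The \emph{class} of the comb is the sum of $\Theta$ and these lines in $\CH_1(\cX_{K'})$.

A chart $\sigma$ is \emph{transversal} to the comb if $\Theta$ has only simple poles for $\sigma$, and none of them lies under a tooth. If $\Theta$ has no pole at $x$, the isomorphisms $\Theta(x)\simeq U_x$ and $\Theta(x)^\perp/\Theta(x)\simeq E_x$ identify teeth with labels. The line attached to a tooth meets $\Delta_\sigma$ once, transversally, at a point with the corresponding label. The poles and the teeth together therefore form a configuration, called the \emph{configuration of the comb}. It represents the image under $\pol_\sigma$ of the class of the comb. Conversely, a point of $W_\xi$ is a comb with configuration $\xi$: the labels at which there is no pole become teeth.

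\begin{lemma}\label{transversal}
Let $K'$ be large. Any nonempty finite set of combs over $K'$ has a common transversal chart over $K'$.
\end{lemma}

\begin{proof}
Start with any chart. There is an effective divisor $\Xi$ supported on $\Sigma$ such that every section agreeing with it along $\Xi$ is a chart. We use the usual smoothing argument \cite{Kol,HT}. Attach a Galois-stable set of sufficiently many general very free curves in fibres over $C^\circ$. The result is a smooth $K'$-point of the Hilbert scheme of curves with the given jets along $\Xi$. Since $K'$ is large, it deforms to a chart $\sigma$ whose normal bundle $N$ satisfies $H^1(N(-\Xi-2x))=0$ for all $x\in C^\circ$.

Near $\sigma$, the space of sections with these jets is smooth, and it maps smoothly to the space of $1$-jets at each $x\in C^\circ$. Consider the divisor of points that are not opposite to a given section $\Theta$. Its fibres are reduced, so the $1$-jets at $x$ that meet it non-transversally have codimension $2$. A general chart in our space therefore meets this divisor transversally, and avoids it over any given finite set. The intersection multiplicities are those of $\Theta$ with $\Delta_\sigma$, since both are computed from the pairing between $\sigma$ and $\Theta$. Finally, the $K'$-points of the space are dense.
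\end{proof}

We now compare rational equivalence with $R$-equivalence on symmetric powers. Let $P$ be a smooth projective $K'$-scheme of pure positive dimension. Let $S_\nu\to\Sym^\nu P$ be a projective resolution that is an isomorphism over the reduced cycles.

\begin{lemma}\label{sym}
Each effective zero-cycle $\xi$ of degree $\nu$ on $P$ has a class in $S_\nu(K')/R$, which is the evident one if $\xi$ is reduced. Write $\xi\approx\xi'$ for equality of these classes. Then:
\begin{enumerate}
\item[(a)] the relation $\approx$ is compatible with addition;
\item[(b)] if $\xi$ and $\xi'$ are rationally equivalent, and $\beta$ is an effective zero-cycle meeting every component of $P$, then $\xi+N\beta\approx\xi'+N\beta$ for all large $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
A morphism $T\to P$, with $T$ finite \'etale of degree $\nu$, is a rational point of the smooth scheme $R_{T/K'}(P_T)$. This scheme maps rationally to $S_\nu$, so (R1) assigns a class to $T\to P$. Applying (R1) to the addition maps shows that this construction is compatible with disjoint unions.

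Suppose that $T\to P$ factors through a smooth projective curve $\Gamma$ that is birational to its image in $P$. We may compute the class with a generic arc in $R_{T/K'}(\Gamma_T)$. It is therefore the image of the divisor defined by $T$ under $\Sym^\nu\Gamma\dashrightarrow S_\nu$. Since $\Sym^\nu\Gamma$ is smooth, the class depends only on the linear equivalence class of this divisor.

Any finite set of closed points lies on a smooth curve in $P$ that has one component in each component of $P$ \cite{AK}. Hence the class depends only on the zero-cycle defined by $T$. This gives the definition and proves (a).

Rational equivalence is generated by principal divisors on normalizations of curves. The previous argument thus gives $\xi+\omega\approx\xi'+\omega$ for some effective $\omega$. Apply Riemann--Roch on a smooth curve through $\omega$ and $\beta$. For large $N$ it gives an effective $\omega'$ with $\omega+\omega'\approx N\beta$. This proves (b).
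\end{proof}

\section{Descent of the space of sections}\label{sec:descent}

Let $\zeta$ be an admissible one-cycle of degree one on $\cX$, and let $\sigma$ be a chart over $K'$. Let $B'(\sigma)$ be the variety of configurations whose image in $\widetilde C$ is geometrically linearly equivalent to the image of $\pol_\sigma(\zeta)$. Let $B(\sigma)\subseteq B'(\sigma)$ be the open set of good configurations. Let
\[
W(\sigma)\longrightarrow B(\sigma)
\]
be the family of the spaces $W_\xi$.

We call $\zeta$ \emph{positive} for $\sigma$ if this linear system on $\widetilde C$ is nonspecial and very ample, and a general member of $B'(\sigma)$ remains good after any one point is removed. By Lemma~\ref{good}, this holds when the degree of the linear system is large on every geometric component of $\widetilde C$. Indeed, a general member then contains any prescribed number of general points.

Assume that $\zeta$ is positive. Geometrically, $B'(\sigma)$ is smooth over an open subset of a product of projective spaces, with rational fibres. The family $W(\sigma)$ is cut out in an iterated affine bundle by the equations of Section~\ref{sec:charts}. By Lemma~\ref{rational}, it is flat over $B(\sigma)$ with geometrically rational fibres. By \cite{GHS}, smooth projective models of $B(\sigma)$ and $W(\sigma)$ are rationally connected.

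Removing a label lowers the dimension of $W_\xi$. Hence the generic section of $W(\sigma)$ has a pole at every point of its configuration. In particular it determines its configuration. By Lemma~\ref{inject} and \eqref{pic}, it has class $\zeta$ over an algebraically closed field.

Let $\nu$ be the degree of the configurations, and let $\delta$ be the dimension of the fibres of $\cL_\sigma$. Then
\[
\dim W(\sigma)=\kappa\nu+\chi(\cW)+\chi(\cS)-h^1(\cO_{\widetilde C}),\qquad
\kappa=1+\delta+\dim\cW_\ell+\dim\cS_\ell .
\]
We have $\kappa=m+d-1$, $m+d+1$ and $m+d$ in the orthogonal, symplectic and unitary cases, respectively. These are the coefficients of the anticanonical class of $X$. So the invariant volume form of the big cell has a pole of order $\kappa$ along $\Delta_\sigma$.

Let $\Theta$ be a normalized section with exactly $\nu$ poles, all simple. Extend $\Theta^*T_{\cX^\circ/C^\circ}$ to a bundle $T_\Theta$ on $C$ by the lattices $\pi^\mu\mathfrak g_c\cdot\Theta=\Lambda_c\cdot\Theta$. Then $\deg T_\Theta=\kappa\nu+\deg\cW+\deg\cS$, and we obtain
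\begin{equation}\label{dim}
\dim W(\sigma)=\chi(T_\Theta)-h^1(\cO_{\widetilde C}).
\end{equation}
The right-hand side does not involve the chart.

\begin{lemma}\label{compare}
Let $\zeta$ be positive for two charts $\sigma,\sigma'$ over $K'$. Let $(\Theta,\alpha)$ be a comb of class $\zeta$ over $K'$ to which both charts are transversal. Suppose that its configurations $\xi$ and $\xi'$ are good, and that $\Theta$ is a smooth point of $W_\xi$. Then:
\begin{enumerate}
\item[(a)] there is a birational map $W(\sigma)\dashrightarrow W(\sigma')$ that does not change the section;
\item[(b)] it sends every generic arc through $(\xi,\Theta)$ to a $K'((\eps))$-point whose configuration specializes to $\xi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The point $(\xi,\Theta)$ is smooth on $W(\sigma)$, so generic arcs through it exist. Let $\Theta_\eps$ be the section given by such an arc. We locate its poles for $\sigma'$, working over $\overline K$.

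Near a point $x$ under $\xi$, let $\pi$ be a local equation of the moving pole. The matrix of $\Theta_\eps$ is
\[
M=N+\pi^{-1}v\otimes\lambda .
\]
Here $N$ has entries in $\overline K[[\eps,\pi]]$, while $v\neq0$ and $\lambda$ have entries in $\overline K[[\eps]]$, and $\lambda\not\equiv0\pmod\eps$. If $x$ is a pole of $\Theta$ for $\sigma$, then $v\not\equiv0\pmod\eps$, and $\Theta_\eps$ extends to a morphism near $(x,0)$. The same holds at the points of $C^\circ$ that are not under $\xi$. Consequently each pole of $\Theta$ for $\sigma'$ deforms to a simple pole of $\Theta_\eps$, and its label deforms with it.

Suppose that $x$ lies under a tooth, so that $v\equiv0\pmod\eps$. The change of chart has the form $M'=(\mathsf aM+\mathsf b)(\mathsf cM+\mathsf d)^{-1}$. The matrix $A=\mathsf cN+\mathsf d$ is invertible, because $\Theta$ has no pole at $x$ for $\sigma'$. Put $N'=(\mathsf aN+\mathsf b)A^{-1}$. A direct computation gives
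\[
M'=N'+\frac{(\mathsf a-N'\mathsf c)v\otimes\lambda A^{-1}}{\pi+\lambda A^{-1}\mathsf cv}.
\]
The denominator is congruent to $\pi$ modulo $\eps$, so $\Theta_\eps$ has one simple pole near $x$. At $\eps=\pi=0$, the matrices $A$ and $\mathsf a-N'\mathsf c$ are the changes of coordinates on $\Theta(x)$ and on the quotient by $\Theta(x)$. In the orthogonal case, the limit of the line spanned by $v$ is the line of the tooth, because $f=-b(x)^*e$ in \eqref{residue}. Hence the label of the new pole specializes to the label of the tooth for $\sigma'$.

The section $\Theta_\eps$ is geometrically of class $\zeta$. Its intersection number with $\Delta_{\sigma'}$ is therefore $\deg\xi'$, and we have found all its poles. Its configuration for $\sigma'$ specializes to $\xi'$, so it is good. Thus $\Theta_\eps$ is a point of $W(\sigma')$.

Since the arc is generic, this defines a rational map $W(\sigma)\dashrightarrow W(\sigma')$. The section determines the generic point of $W(\sigma)$, so the map is birational onto its image. By \eqref{dim} it is dominant.
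\end{proof}

\begin{lemma}\label{Rclass}
Let $K'$ be large, let $\zeta$ be positive for a chart $\sigma$ over $K'$, and let $Y$ be a smooth projective model of $W(\sigma)$. For $i=1,2$, let $q_i$ be a generic $K'((\eps))$-point of $W(\sigma)$ whose configuration specializes to $\xi_i+\beta_i\in B(\sigma)(K')$. Suppose that $\xi_1\approx\xi_2$ on $\overline\cL_\sigma$, and that $\beta_1$ and $\beta_2$ lie over the same nonspecial divisor of $\widetilde C$. Then the specializations of $q_1$ and $q_2$ in $Y(K')$ are $R$-equivalent.
\end{lemma}

\begin{proof}
Let $\overline B$ be a smooth compactification of $B'(\sigma)$. We first show that the two configurations are $R$-equivalent on $\overline B$. The configurations over a fixed divisor of $\widetilde C$ form a projective homogeneous variety, which is rational when it has a point. So $\xi_2+\beta_2$ and $\xi_2+\beta_1$ are $R$-equivalent.

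Let $\mathcal C$ be the variety of configurations of the same degree as $\beta_1$, and let $\nu=\deg\xi_1$. The sum map $S_\nu\times\mathcal C\to\Pic_{\widetilde C}$ is smooth along $S_\nu\times\{\beta_1\}$, because the image of $\beta_1$ is nonspecial. It is constant on rational curves. A chain joining $(\xi_1,\beta_1)$ to $(\xi_2,\beta_1)$ therefore lies in a single component of the smooth locus of one fibre. This component maps rationally to $\overline B$ by addition, and the map is defined at the two endpoints. Now (R1) gives the claim.

By (R1), we may assume that $Y$ contains the open set $W^{\rm sm}$ where $W(\sigma)\to B(\sigma)$ is smooth. By Lemma~\ref{rational}, the fibres of $W^{\rm sm}$ at points over $K'$, $K'((\eps))$ or $K'(T)$ are rational. In particular, each $\xi\in B(\sigma)(K')$ determines one class $[\xi]\in Y(K')/R$.

Let $q\in W^{\rm sm}(K'((\eps)))$ have a configuration specializing to $\xi$. By Hensel's lemma, there is an arc in $W^{\rm sm}$ with the same configuration as $q$. It is $R$-equivalent to $q$ over $K'((\eps))$, since the fibre is rational. By (R2), the specialization of $q$ lies in $[\xi]$.

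Finally, (R3) gives a single rational curve in $\overline B$ through our two configurations. Lift its generic point to $W^{\rm sm}(K'(T))$, and extend the lift to $\mathbb P^1\to Y$. By the previous paragraph, this curve joins $[\xi_1+\beta_1]$ to $[\xi_2+\beta_2]$.
\end{proof}

\begin{theorem}\label{descent}
Suppose that $X$ has a zero-cycle of degree one. Let $K_1,\dots,K_n$ be finite extensions of $K$ with $X(K_i(C))\ne\emptyset$. Let $(K_b)$ be a finite family of large fields algebraic over $K$, each equipped with $K$-embeddings of two of the $K_i$. Then there are a smooth projective rationally connected $K$-variety $Y$ and points $y_i\in Y(K_i)$ such that:
\begin{enumerate}
\item[(a)] $X$ has a point over $K(Y)(C)$;
\item[(b)] for every $b$, the two corresponding points $y_i$ are $R$-equivalent over $K_b$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: global cycles.} Apply weak approximation to each point of the zero-cycle, over its residue field. Taking the images of the corresponding curves, we obtain an admissible one-cycle $\zeta_0$ of degree one on $\cX$.

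Choose a finite extension of $\widetilde F$ over which $D$ and $h$ are split, and let $C_1\to\widetilde C$ be its smooth projective curve. Fix a very ample divisor $H$ on $C_1$. A \emph{standard divisor of level $N$} is a sum $Z$ of $N$ general $K$-rational members of $|H|$. It is reduced, and it maps isomorphically onto its image in $C^\circ$. Over each point of $Z$ the fibre of $\cX^\circ$ is split. The lines attached to teeth on the corresponding sheet therefore all have one class in that fibre. Let $L(Z)\in\CH_1(\cX)$ be the sum of these classes.

For every chart $\sigma$, the map $C_1\to\widetilde C$ lifts to $\overline\cL_\sigma$, by Witt cancellation. Let $\beta_\sigma$ be the lift of a general member of $|H|$. It meets every component of $\overline\cL_\sigma$. The lifts of $Z$ to $\cL_\sigma$ form a rational variety, and $|H|$ is a projective space. Hence every lift $\beta$ of a standard divisor $Z$ of level $N$ satisfies
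\begin{equation}\label{standard}
\beta\approx N\beta_\sigma,\qquad\pol_\sigma(L(Z))=N[\beta_\sigma].
\end{equation}

\emph{Step 2: local combs of the same class.} For each $i$, choose a chart $\sigma_i$ over $K_i$. A general lift $\xi_i$ of a standard divisor of large level is good. By Lemma~\ref{rational}, $W_{\xi_i}$ has a smooth $K_i$-point $\Theta_i$.

Take $N_0$ large, and let $Z_0$ be standard of level $N_0$. Apply Riemann--Roch on a general smooth curve in $\overline\cL_{\sigma_i}$ through the supports of the cycles involved. It shows that the class
\[
\pol_{\sigma_i}(\zeta_0)+N_0[\beta_{\sigma_i}]-[\xi_i]
\]
is represented by a configuration whose image in $C^\circ$ is disjoint from that of $\xi_i$. Add it to the teeth of $\Theta_i$. By Lemma~\ref{inject}, we obtain combs $(\Theta_i,\alpha_i)$ over $K_i$, all of class $\zeta_0+L(Z_0)$.

\emph{Step 3: auxiliary charts.} Suppose that $K_b$ contains $K_i$ and $K_j$. By Lemma~\ref{transversal}, there is a chart $\sigma_b$ over $K_b$ transversal to both combs. Their configurations $\xi_{bi}$ and $\xi_{bj}$ for $\sigma_b$ are rationally equivalent, since the combs have the same class. By Lemma~\ref{sym}, there is $N_1$ such that, for all $b$,
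\begin{equation}\label{stable}
\xi_{bi}+N_1\beta_{\sigma_b}\approx\xi_{bj}+N_1\beta_{\sigma_b}.
\end{equation}
Choose also a chart $\sigma_*$ over $\overline K$ transversal to all Galois conjugates of all the combs.

\emph{Step 4: adding teeth.} Let $Z=Z_1+Z_2$ be standard, where $Z_1$ has level $N_1$ and $Z_2$ has very large level. Put $\zeta=\zeta_0+L(Z_0)+L(Z)$. Then $\zeta$ is positive for the finitely many charts in use, and the image of $Z_2$ in $\widetilde C$ is nonspecial. Add to each $(\Theta_i,\alpha_i)$ a general $K_i$-rational set of teeth over $Z$. The enlarged combs have class $\zeta$, and the charts remain transversal to them.

We can arrange that their configurations for the relevant $\sigma_b$, and those of their conjugates for $\sigma_*$, are good. Indeed, the pairs consisting of a divisor $Z$ and a set of teeth over it form a geometrically irreducible variety. By Lemma~\ref{good}, each of these finitely many requirements defines a nonempty open subset of it. It suffices to choose first a general $Z$ over $K$, and then general $K_i$-points of the rational varieties of teeth.

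\emph{Step 5: descent.} Fix embeddings of the $K_i$ in $\overline K$. By Lemma~\ref{compare}(a), all conjugates of all the $W(\sigma_i)$ are birational to $W(\sigma_*)$, by maps that preserve the section. Let $\Omega=\overline K(W(\sigma_*))$, and let $\Theta$ be the generic section.

An element $g\in\Gal(\overline K/K)$ carries $W(\sigma_1)$ to $W(g\sigma_1)$, because $\zeta$ is defined over $K$. Hence $g$ extends to an automorphism of $\Omega$ fixing $\Theta$. The extension is unique, since $\Theta$ determines the generic point. We obtain a semilinear action of $\Gal(\overline K/K)$ on $\Omega$. By uniqueness, its restriction to $\Gal(\overline K/K_i)$ is the natural action, with fixed field $K_i(W(\sigma_i))$.

By Galois descent, the fixed field of the whole group is the function field of a smooth projective $K$-variety $Y$, and $Y_{K_i}$ is birational to $W(\sigma_i)$. In particular $Y$ is rationally connected. The section $\Theta$ gives (a).

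\emph{Step 6: the points.} Choose a generic $K_i$-arc in $W(\sigma_i)$ through the enlarged comb, and let $y_i\in Y(K_i)$ be its specialization. Over $K_b$, the identifications of $Y$ with $W(\sigma_b)$ through $\sigma_i$ and through $\sigma_j$ agree, since both preserve the section. By Lemma~\ref{compare}(b), the configurations of the two arcs for $\sigma_b$ specialize to those of the enlarged combs. By \eqref{standard} and \eqref{stable}, the parts of these configurations away from $Z_2$ are equivalent for $\approx$. The remaining parts lie over the same nonspecial divisor. Lemma~\ref{Rclass} gives (b).
\end{proof}

\section{The main result}

We return to an arbitrary hermitian form $h$ of rank at least $2$, as in Section~\ref{sec:prelim}. Let $k$ be a complete discretely valued field of characteristic $0$ satisfying the following condition:
\begin{itemize}
\item[(U)] the $u$-invariants of the fields of transcendence degree at most $2$ over $k$ are bounded.
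\end{itemize}
This holds if $k$ is a $C_n$-field \cite{Lang}, and if $k$ is a $p$-adic field \cite{Lee13}.

\begin{theorem}\label{main}
Let $F$ be a finitely generated field of transcendence degree $1$ or $2$ over $k$. Let $h$ be a hermitian form over a division algebra of any degree, with an involution of either kind whose fixed field in the centre is $F$. Then $h$ is isotropic if and only if $X(h)$ has a zero-cycle of degree one and a point over $F_v$ for every $v\in\cV(F/k)$.
\end{theorem}

\begin{proof}
Only sufficiency needs proof. By Corollary~\ref{curves}, we may assume that the transcendence degree is $2$. A zero-cycle of degree one contains a point of odd degree. By Lemma~\ref{known}, we may therefore assume that $r\ge3$, and that $m\geq3$ if $h$ is orthogonal.

Replace $k$ by its algebraic closure in $F$. By Bertini's theorem, there is a transcendental $t\in F$ such that $K=k(t)$ is algebraically closed in $F$. Then $F=K(C)$, and we are in the setting of Section~\ref{sec:charts}.

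Let $x$ be a point of the Berkovich line. We apply Corollary~\ref{curves} to the field $\widehat K_x(C)$ over $\widehat K_x$. Let $v\in\cV(\widehat K_x(C)/\widehat K_x)$. If $v$ is nontrivial on $F$, its restriction lies in $\cV(F/k)$, so $X$ has a point over the completion. Otherwise $v$ is trivial on $\widehat K_x$, and $F$ embeds in its residue field, which is a finite extension of $\widehat K_x$. This residue field is complete for a valuation whose restriction to $F$ lies in $\cV(F/k)$. Hence $X$ has a point over it, and the point lifts by Hensel's lemma. We conclude that $X(\widehat K_x(C))\neq\emptyset$.

Since $K_x$ is existentially closed in $\widehat K_x$, we have $X(K'(C))\ne\emptyset$ for some finite extension $K'\subseteq\cM_x$ of $K$. This field consists of meromorphic functions on a connected neighbourhood of $x$. We can thus divide the line into patches $U_i$, with finite extensions $K_i\subseteq\cM(U_i)$ of $K$ such that $X(K_i(C))\ne\emptyset$.

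For each cut point $x$, the large field $K_x$ contains the two adjacent $K_i$. Theorem~\ref{descent} provides a variety $Y$ and points $y_i$ satisfying the hypotheses of Proposition~\ref{patch}. Hence $Y(K)\ne\emptyset$. Finally, there is a rational map $Y_F\dashrightarrow X$, with $Y$ smooth and $X$ projective. The Lang--Nishimura lemma gives $X(F)\neq\emptyset$.
\end{proof}

\begin{theorem}\label{ascent}
Suppose that the residue field $\overline k$ of $k$ has characteristic different from $2$. If every field of transcendence degree at most $2$ over $\overline k$ is a Springer field, then the same holds over $k$.
\end{theorem}

\begin{proof}
A counterexample is defined over a finitely generated extension $F$ of $k$. We argue by induction on its transcendence degree $n\le2$. The case $n=0$ is Lemma~\ref{hensel}.

Let $n\ge1$, let $d$ be a power of $2$, and suppose that $h_L$ is isotropic for an extension $L/F$ of odd degree. The algebra $D$ and the form $h$ are split by an extension of $2$-power degree. Hence $X(h)$ has a zero-cycle of degree one.

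Let $v\in\cV(F/k)$. Its residue field has transcendence degree at most $2$ over $\overline k$, or at most $n-1$ over $k$. By Lemma~\ref{hensel}, $F_v$ is a Springer field. If $\widetilde F\otimes_FF_v$ is not a field, then $X(F_v)\ne\emptyset$ trivially. Otherwise, some factor of $L\otimes_FF_v$ has odd degree over $F_v$. This extension changes neither the index of the algebra nor, by Morita equivalence, the Witt index of the form. Again $X(F_v)\ne\emptyset$. Theorem~\ref{main} now shows that $h$ is isotropic.
\end{proof}

\begin{corollary}\label{final}
Let $k_0$ be an algebraically closed field of characteristic different from $2$. For $1\le i\le n$, let $k_i$ be a complete discretely valued field of characteristic $0$ with residue field $k_{i-1}$; for example, $k_n=\mathbb C((t_1))\cdots((t_n))$. Let $F$ be any field of transcendence degree at most $2$ over $k_n$.
\begin{enumerate}
\item[(a)] Every anisotropic involution of the first kind over $F$ remains anisotropic over every extension of $F$ of odd degree. The same holds for unitary involutions on algebras of $2$-power index.
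\item[(b)] Every anisotropic orthogonal involution on a central simple $F$-algebra $A$ remains anisotropic over the function field of the Severi--Brauer variety of $A$.
\end{enumerate}
\end{corollary}

\begin{proof}
The field $k_i$ is $C_i$ \cite{Lang,Gre}, so it satisfies (U). Assertion (a) follows from Lemma~\ref{C2} and Theorem~\ref{ascent}, by induction on $n$.

An orthogonal involution that is isotropic over the function field of the Severi--Brauer variety is isotropic over every splitting field. By \cite[Thm.~1]{Kar}, it is then isotropic over an extension of odd degree. Thus (b) follows from (a).
\end{proof}

\begin{remark}
Theorem~\ref{main} applies to function fields of $p$-adic surfaces for every $p$, and to unitary involutions in every index. Over these fields, if $X(h)$ has a zero-cycle of degree one but no rational point, then it already has no point over some completion.
\end{remark}

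\begin{thebibliography}{99}
\bibitem{AK} A. Altman, S. Kleiman, Bertini theorems for hypersurface sections containing a subscheme, \emph{Comm. Algebra} 7 (1979).
\bibitem{AS} A. Auel, V. Suresh, Failure of the local-global principle for isotropy of quadratic forms over function fields, \emph{Algebra Number Theory} 18 (2024).
\bibitem{BL} E. Bayer-Fluckiger, H. W. Lenstra, Forms in odd degree extensions and self-dual normal bases, \emph{Amer. J. Math.} 112 (1990).
\bibitem{Ber90} V. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Amer. Math. Soc., 1990.
\bibitem{Ber93} V. Berkovich, \'Etale cohomology for non-Archimedean analytic spaces, \emph{Publ. Math. IH\'ES} 78 (1993).
\bibitem{BQM} J. Black, A. Qu\'eguiner-Mathieu, Involutions, odd-degree extensions and generic splitting, \emph{Enseign. Math.} 60 (2014).
\bibitem{BS} S. Bloch, V. Srinivas, Remarks on correspondences and algebraic cycles, \emph{Amer. J. Math.} 105 (1983).
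\bibitem{CHHKPS} J.-L. Colliot-Th\'el\`ene, D. Harbater, J. Hartmann, D. Krashen, R. Parimala, V. Suresh, Local-global principles for constant reductive groups over semi-global fields, \emph{Michigan Math. J.} 72 (2022).
\bibitem{CTS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, La $R$-\'equivalence sur les tores, \emph{Ann. Sci. \'Ecole Norm. Sup.} 10 (1977).
\bibitem{dJHS} A. J. de Jong, X. He, J. Starr, Families of rationally simply connected varieties over surfaces and torsors for semisimple groups, \emph{Publ. Math. IH\'ES} 114 (2011).
\bibitem{GP} P. Gille, R. Parimala, A local-global principle for twisted flag varieties, preprint (2023).
\bibitem{GHS} T. Graber, J. Harris, J. Starr, Families of rationally connected varieties, \emph{J. Amer. Math. Soc.} 16 (2003).
\bibitem{Gre} M. Greenberg, Rational points in Henselian discrete valuation rings, \emph{Publ. Math. IH\'ES} 31 (1966).
\bibitem{HHK} D. Harbater, J. Hartmann, D. Krashen, Applications of patching to quadratic forms and central simple algebras, \emph{Invent. Math.} 178 (2009).
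\bibitem{HT} B. Hassett, Y. Tschinkel, Weak approximation over function fields, \emph{Invent. Math.} 163 (2006).
\bibitem{KS} B. Kahn, R. Sujatha, Birational geometry and localisation of categories, \emph{Doc. Math.}, Extra Vol. Merkurjev (2015).
\bibitem{Kar} N. Karpenko, Isotropy of orthogonal involutions, with an appendix by J.-P. Tignol, \emph{Amer. J. Math.} 135 (2013).
\bibitem{Kol} J. Koll\'ar, Specialization of zero cycles, \emph{Publ. Res. Inst. Math. Sci.} 40 (2004).
\bibitem{KT} J. Koll\'ar, Z. Tian, Stable maps of curves and algebraic equivalence of $1$-cycles, \emph{Duke Math. J.} 174 (2025).
\bibitem{Lang} S. Lang, On quasi algebraic closure, \emph{Ann. of Math.} 55 (1952).
\bibitem{Lar} D. Larmour, A Springer theorem for Hermitian forms, \emph{Math. Z.} 252 (2006).
\bibitem{Lee84} D. Leep, Systems of quadratic forms, \emph{J. Reine Angew. Math.} 350 (1984).
\bibitem{Lee13} D. Leep, The $u$-invariant of $p$-adic function fields, \emph{J. Reine Angew. Math.} 679 (2013).
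\bibitem{Mad} D. Madore, Sur la sp\'ecialisation de la $R$-\'equivalence, preprint (2005).
\bibitem{Meh} V. Mehmeti, Patching over Berkovich curves and quadratic forms, \emph{Compos. Math.} 155 (2019).
\bibitem{Mor} P. Morandi, The Henselization of a valued division algebra, \emph{J. Algebra} 122 (1989).
\bibitem{Nok} A.-H. Nokhodkar, A Galois-type Springer theorem for hermitian and generalized quadratic forms, arXiv:2611.06177.
\bibitem{Par} R. Parimala, Homogeneous varieties---zero-cycles of degree one versus rational points, \emph{Asian J. Math.} 9 (2005).
\bibitem{PSS} R. Parimala, R. Sridharan, V. Suresh, Hermitian analogue of a theorem of Springer, \emph{J. Algebra} 243 (2001).
\bibitem{Wu} Z. Wu, Hasse principle for hermitian spaces over semi-global fields, \emph{J. Algebra} 458 (2016).
\end{thebibliography}

\end{document}
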